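\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Dav}{\mathsf{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\tame}{\mathsf{t}}
\newcommand{\Len}{\mathsf{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[The tame degree of Krull monoids]{The tame degree of Krull monoids and the cross number of the class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the global tame degree $\tame(H)$ of a Krull monoid $H$ with finite class group $G$ in which every class contains a prime divisor. Apart from trivial cases, it is known to lie between the Davenport constant $\Dav(G)$ and $1+\Dav(G)(\Dav(G)-1)/2$. First, we show that every zero-sum sequence over $G$ has a factorization whose length exceeds its cross number by at most $O(\Dav(G)\log \exp(G))$. This gives $\tame(H)=O(\Dav(G)\log|G|)$ for all $G$. Then, by means of an explicit construction, we obtain for all $p$-groups the formula $\tame(H)=\kk(G)\Dav(G)+O(\Dav(G)\log\exp(G))$, where $\kk(G)$ is the little cross number. In particular, this determines the asymptotic behavior of the tame degree of $p$-groups whose rank is large compared with the logarithm of the exponent.
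\end{abstract}

\maketitle

\section{Introduction}

In the ring of integers of a number field, and more generally in a Krull monoid $H$, an irreducible element $u$ may divide a product of irreducible elements without dividing any of the factors. The tame degree $\tame(H)$ measures how many factors have to be rewritten, in the worst case, in order to make $u$ appear (see Definition \ref{def_tame}). It is one of the basic invariants of factorization theory. It bounds the catenary degree, and its finiteness is a main ingredient in structure theorems for sets of lengths. We refer to \cite{GH} for a systematic account, and to \cite{GHa,GK} for results on tameness in larger classes of monoids.

Suppose that the class group $G$ of $H$ is finite with $|G|\ge 3$ and that every class contains a prime divisor, as is the case for rings of integers. Then
\begin{equation}
\label{eq_old}
\Dav(G)\le \tame(H)\le 1+\frac{\Dav(G)(\Dav(G)-1)}{2},
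\end{equation}
where $\Dav(G)$ is the Davenport constant. The problem of locating $\tame(H)$ in this range was investigated by Gao, Geroldinger, and Schmid \cite{GGS}. They analyzed the case of equality in the lower bound, showed that the tame degree grows quadratically as a function of the rank, and gave more precise results for cyclic groups and elementary $2$-groups. For elementary $2$-groups the upper bound is asymptotically sharp (see also \cite[Section 6.5]{GH}). To our knowledge, the dependence on the exponent has remained open, as has the leading term for groups of any fixed exponent other than $2$.

In the present paper we show that the tame degree is governed by the product of the Davenport constant and the little cross number $\kk(G)$. The quantities $\dd^*(G)$ and $\kk^*(G)$ below are the standard lower bounds for $\Dav(G)-1$ and $\kk(G)$ (see Section \ref{sec_prel}).

\begin{theorem}
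\label{thm_main}
Let $H$ be a Krull monoid with finite class group $G$ of exponent $n\ge 2$, and let $\omega(n)$ be the number of distinct primes dividing $n$.
\begin{enumerate}
\item We have $\tame(H)\le 1+\Dav(G)\bigl(\kk(G)+1+\log(n/2)\bigr)$.
\item If every class contains a prime divisor, then $\tame(H)\ge \dd^*(G)\bigl(\kk^*(G)-\omega(n)\bigr)$.
\end{enumerate}
\end{theorem}

For $p$-groups the two bounds have the same main term. For example, if $G\cong C_n^r$ with $n$ a prime power, then
\[
\tame(H)=\frac{(n-1)^2}{n}\,r^2+O(rn\log n)
\]
with an absolute implied constant. Thus, for large $r$, the upper bound in \eqref{eq_old} is too large by a factor of $n/2$. For arbitrary $G$ we get $\tame(H)\le \Dav(G)(1+2\log|G|)$, which is almost linear in $\Dav(G)$ for groups of bounded rank.

We do not obtain an asymptotic formula in all cases. For $p$-groups of bounded rank a factor of order $\log n$ remains between the upper and lower bounds. For other groups the main terms match only to the extent that $\dd^*(G)$ and $\kk^*(G)$ approximate $\Dav(G)$ and $\kk(G)$.

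The paper is organized as follows. Section \ref{sec_prel} fixes the terminology. In Section \ref{sec_short} we show that every zero-sum sequence has a short factorization, and we deduce the upper bound. We remove minimal zero-sum subsequences one at a time, and we force them to be long by taking them from the terms that a suitable character sends to a short arc. Selecting terms by averaging over characters is an old device, going back to Erd\H{o}s's work on sum-free sets \cite{E} and its extension to abelian groups by Alon and Kleitman \cite{AK}. In Section \ref{sec_lower} we prove the lower bound. As in the earlier constructions in \cite{GH,GGS}, we arrange that the complementary factor is supported on independent elements. In Section \ref{sec_asymp} we collect the asymptotic consequences.

\section{Preliminaries}
\label{sec_prel}

Our terminology follows \cite{GH}. We write $\log$ for the natural logarithm and $C_n$ for a cyclic group of order $n$. Throughout, $G$ is a non-trivial finite abelian group, written additively, with
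\[
G\cong C_{n_1}\oplus\dots\oplus C_{n_r},\qquad 1<n_1\mid\dots\mid n_r=n.
\]
Thus $r$ is the rank and $n$ is the exponent of $G$. We also write $G\cong C_{q_1}\oplus\dots\oplus C_{q_s}$ with prime powers $q_i>1$, and we set
\[
\dd^*(G)=\sum_{j=1}^r(n_j-1),\qquad \kk^*(G)=\sum_{i=1}^s\Bigl(1-\frac1{q_i}\Bigr).
\]

A sequence over $G$ is an element $S=g_1\cdots g_l$ of the free abelian monoid $\mathcal{F}(G)$. Its length is $|S|=l$, its sum is $g_1+\dots+g_l$, and its cross number is
\[
\kk(S)=\sum_{i=1}^l\frac1{\ord g_i}.
\]
A sequence is called zero-sum free if none of its non-empty subsequences has sum $0$. The sequences with sum $0$ form a monoid $\mathcal{B}(G)$, whose atoms are the minimal zero-sum sequences. If $S$ is zero-sum free with sum $-g$, then $gS$ is an atom. Every proper subsequence of an atom is zero-sum free.

The Davenport constant $\Dav(G)$ is the maximal length of an atom of $\mathcal{B}(G)$. Equivalently, it is the least integer such that every sequence of at least this length is divisible by an atom. The little cross number $\kk(G)$ is the maximal cross number of a zero-sum free sequence. One always has $\Dav(G)\ge 1+\dd^*(G)$ and $\kk(G)\ge\kk^*(G)$. By theorems of Olson \cite{O} and Geroldinger \cite{G},
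\begin{equation}
\label{eq_pgroups}
\Dav(G)=1+\dd^*(G)\quad\text{and}\quad \kk(G)=\kk^*(G)\qquad\text{if $G$ is a $p$-group}.
\end{equation}

We also need the following known bound (see \cite[Section 5.5]{GH}). We include the usual proof.

\begin{lemma}
\label{lem_cross}
We have $\kk(G)\le\log|G|$.
\end{lemma}
\begin{proof}
Let $S=g_1\cdots g_l$ be zero-sum free. For all non-zero complex numbers $c_1,\dots,c_l$, the element $\prod_i(X^{g_i}-c_i)$ of $\C[G]$ has a non-zero coefficient at $X^0$. Hence some character $\psi\colon G\to\C^\times$ satisfies $\psi(g_i)\ne c_i$ for all $i$. We choose the $c_i$ successively, taking for $c_i$ a most frequent value of $\psi(g_i)$ among the characters that satisfy the preceding conditions. Since $\psi(g_i)$ takes at most $\ord g_i$ values, we get
\[
1\le |G|\prod_{i=1}^l\Bigl(1-\frac{1}{\ord g_i}\Bigr)\le |G|e^{-\kk(S)}.\qedhere
\]
\end{proof}

Let $H$ be a Krull monoid with class group $G$. Units play no role for us, so we assume that $H$ is reduced. Then $H$ is a submonoid of the free abelian monoid $\mathcal{F}(P)$ over the set $P$ of prime divisors. Replacing each prime divisor by its class defines a homomorphism $\beta\colon\mathcal{F}(P)\to\mathcal{F}(G)$, and
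\[
H=\{a\in\mathcal{F}(P)\colon \beta(a)\in\mathcal{B}(G)\}.
\]
An element $u\in H$ is an atom if and only if $\beta(u)$ is an atom. For $a\in H$, every factorization of $\beta(a)$ into atoms lifts to a factorization of $a$ of the same length.

We denote by $\Len(a)$ the set of lengths of the factorizations of $a$. For two factorizations $z,z'$ of $a$, the distance $\dist(z,z')$ is the larger of the two lengths that remain after all common atoms have been cancelled.

\begin{definition}
\label{def_tame}
The tame degree $\tame(H)$ is the least $N$ with the following property. For every atom $u$, every $a\in H$ divisible by $u$, and every factorization $z$ of $a$, there is a factorization $z'$ of $a$ in which $u$ occurs and which satisfies $\dist(z,z')\le N$. We write $\tame(G)$ for $\tame(\mathcal{B}(G))$.
\end{definition}

Suppose that every class contains a prime divisor, and choose one in each class. The elements of $H$ composed of the chosen prime divisors form a copy of $\mathcal{B}(G)$ that contains all divisors of its elements. Therefore, in this case,
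\begin{equation}
\label{eq_transfer}
\tame(H)\ge\tame(G).
\end{equation}

\section{Short factorizations and the upper bound}
\label{sec_short}

If the multiplicity of each element $g$ in a sequence $W$ is divisible by $\ord g$, then $W$ is a product of $\kk(W)$ atoms of the form $g^{\ord g}$. The main result of this section says that, up to an error independent of $W$, no assumption on the multiplicities is needed.

\begin{theorem}
\label{thm_short}
For every zero-sum sequence $W$ over $G$ we have
\[
\min\Len(W)\le \kk(W)+\Dav(G)\bigl(1+\log(n/2)\bigr).
\]
\end{theorem}

The proof rests on the following lemma. It shows that a long sequence is divisible by an atom that is long or has large cross number.

\begin{lemma}
\label{lem_arc}
Let $S$ be a sequence over $G$ with $|S|\ge\Dav(G)$. There is an atom $X$ dividing $S$ such that
\[
1\le\kk(X)+\frac{\Dav(G)}{|S|}\,|X|.
\]
If $|S|\ge n\Dav(G)$, then $X$ can be chosen with $\kk(X)\ge1$.
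\end{lemma}
\begin{proof}
Let $\ell=|S|/\Dav(G)\ge1$. For $g\in G$ set
\[
b(g)=\frac{\lceil(\ord g)/\ell\rceil}{\ord g}.
\]
Then $1/\ell\le b(g)\le1$ and $b(g)\le 1/\ord g+1/\ell$. Moreover, $b(g)=1/\ord g$ if $\ell\ge n$.

For a homomorphism $\chi\colon G\to\R/\Z$, let $\theta_\chi(g)$ be the representative of $\chi(g)$ in the interval $(0,1]$. If $\chi$ is chosen uniformly at random, then $\theta_\chi(g)$ is uniformly distributed on the set $\{a/\ord g\colon 1\le a\le\ord g\}$. Thus the event $\theta_\chi(g)\le b(g)$ has probability $b(g)\ge1/\ell$. The expected number of terms $g$ of $S$, counted with multiplicity, for which this event occurs is therefore at least $|S|/\ell=\Dav(G)$.

Fix a $\chi$ for which there are at least $\Dav(G)$ such terms. The subsequence formed by these terms is divisible by an atom $X=g_1\cdots g_l$. Since $X$ has sum $0$, the positive number $\sum_i\theta_\chi(g_i)$ is an integer. Consequently,
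\[
1\le\sum_{i=1}^l\theta_\chi(g_i)\le\sum_{i=1}^l b(g_i).
\]
The right-hand side is at most $\kk(X)+|X|/\ell$, and it equals $\kk(X)$ if $\ell\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_short}]
A term equal to $0$ contributes $1$ both to the length of every factorization and to the cross number. So we may assume that $0$ does not occur in $W$. We write $D=\Dav(G)$ and define, for positive integers $j$,
\[
c_j=\begin{cases}1/2&\text{if } j\le 2D,\\ D/j&\text{if } 2D<j\le nD,\\ 0&\text{if } j>nD.\end{cases}
\]
The sequence $(c_j)$ is non-increasing. We show by induction on $|W|$ that
\begin{equation}
\label{eq_induction}
\min\Len(W)\le\kk(W)+\sum_{j=1}^{|W|}c_j.
\end{equation}

This is trivial for the empty sequence. If $W$ is non-empty, then there is an atom $X$ dividing $W$ with
\[
1\le\kk(X)+c_{|W|}|X|.
\]
Indeed, for $|W|\le 2D$ every atom dividing $W$ will do, as it has length at least $2$. For $|W|>2D$ we apply Lemma \ref{lem_arc}. By monotonicity we get
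\[
1\le\kk(X)+\sum_{j=|W|-|X|+1}^{|W|}c_j.
\]
The sequence $X^{-1}W$ has sum $0$, and $\min\Len(W)\le1+\min\Len(X^{-1}W)$. Adding the last displayed inequality to \eqref{eq_induction} for $X^{-1}W$ completes the induction.

Finally,
\[
\sum_{j\ge1}c_j= D+D\sum_{2D<j\le nD}\frac1j\le D+D\log(n/2),
\]
and the result follows.
\end{proof}

We now turn to the tame degree. No assumption on the distribution of the prime divisors is needed here.

\begin{proof}[Proof of Theorem \ref{thm_main}.1]
Let $u$ be an atom dividing $a\in H$, and let $z=v_1\cdots v_l$ be a factorization of $a$. In the free abelian monoid $\mathcal{F}(P)$ we can write $u=u_1\cdots u_l$ with $u_i\mid v_i$ for each $i$. After renumbering, we have $u_i\ne1$ exactly for $i\le m$. Since $\beta(u)$ is an atom, $m\le|\beta(u)|\le\Dav(G)$.

For $i\le m$ write $v_i=u_ia_i$. Then $\beta(a_i)$ is a proper subsequence of the atom $\beta(v_i)$. So it is zero-sum free, and $\kk(\beta(a_i))\le\kk(G)$. Set $w=a_1\cdots a_m$. From $uw=v_1\cdots v_m$ we see that $w\in H$, and
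\[
\kk(\beta(w))\le m\,\kk(G)\le\Dav(G)\kk(G).
\]
By Theorem \ref{thm_short}, the element $w$ has a factorization $y$ of length
\[
|y|\le\Dav(G)\bigl(\kk(G)+1+\log(n/2)\bigr).
\]
Now $z'=u\,y\,v_{m+1}\cdots v_l$ is a factorization of $a$ in which $u$ occurs, and $\dist(z,z')\le\max\{m,1+|y|\}$. As $m\le\Dav(G)$ and $n\ge2$, this is at most the asserted bound.
\end{proof}

\section{Lower bounds}
\label{sec_lower}

We fix elements $e_1,\dots,e_r$ with $G=\langle e_1\rangle\oplus\dots\oplus\langle e_r\rangle$ and $\ord e_j=n_j$. Each $e_j$ is the sum of its non-zero primary components. Let $E$ be the set of all these components, for all $j$. Then $G=\bigoplus_{h\in E}\langle h\rangle$, and the orders of the elements of $E$ are $q_1,\dots,q_s$.

We use two consequences of this decomposition.
\begin{itemize}
\item The atoms with all terms in $E$ are the sequences $h^{\ord h}$ with $h \in E$. So a zero-sum sequence $W$ with all terms in $E$ has exactly one factorization, and its length is $\kk(W)$.
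\item For each $g\in G$ there is a unique zero-sum free sequence $A_g$ with all terms in $E$ and sum $-g$. The sequence $gA_g$ is an atom.
\end{itemize}
For $e=e_1+\dots+e_r$ we have $A_e=\prod_{h\in E}h^{\ord h-1}$. We obtain $A_{e-e_j}$ from $A_e$ by deleting all copies of the primary components of $e_j$. Thus
\begin{equation}
\label{eq_Ae}
\kk(A_e)=\kk^*(G)\qquad\text{and}\qquad\kk(A_{e-e_j})=\kk^*(G)-\kk^*(C_{n_j}).
\end{equation}

\begin{lemma}
\label{lem_cover}
Let $U=g_1\cdots g_mT$ be an atom, where $m\ge2$, no $g_i$ lies in $E$, and $T$ divides $A_{g_1}\cdots A_{g_m}$. Then
\[
\tame(G)\ge1-\kk(T)+\sum_{i=1}^m\kk(A_{g_i}).
\]
\end{lemma}
\begin{proof}
Let $V_i=g_iA_{g_i}$ and $W=T^{-1}A_{g_1}\cdots A_{g_m}$. Then $V_1\cdots V_m=UW$, and $W$ is a zero-sum sequence with all terms in $E$. So $UW$ has exactly one factorization $z'$ in which $U$ occurs, and the length of $z'$ is $1+\kk(W)$.

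Each $V_i$ has exactly one term outside $E$. The atom $U$ has at least two such terms, and the other atoms of $z'$ have none. Thus $z'$ has no atom in common with the factorization $z=V_1\cdots V_m$, and $\tame(G)\ge\dist(z,z')\ge1+\kk(W)$.
\end{proof}

To apply the lemma we need a long atom almost all of whose terms are close to $e$, in the sense that they differ from $e$ in at most one coordinate.

\begin{proposition}
\label{prop_lower}
\
\begin{enumerate}
\item If $G$ is not cyclic of prime power order, then $\tame(G)\ge1+n\,\kk^*(G)$.
\item If $r\ge3$, then
\[
\tame(G)\ge\frac12+(n-1)\kk^*(G)+\sum_{j=1}^{r-1}(n_j-1)\bigl(\kk^*(G)-\kk^*(C_{n_j})\bigr).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
1. Here $|E|\ge2$, so $e\notin E$. We apply Lemma \ref{lem_cover} to $U=e^n$ with $T$ empty, and we use \eqref{eq_Ae}.

2. Set $f_j=e-e_j$ for $j<r$ and $f_r=e$. We claim that
\[
S=\prod_{j=1}^rf_j^{\,n_j-1}
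\]
is zero-sum free. Suppose that $\sum_jx_jf_j=0$ with $0\le x_j<n_j$, and let $x=\sum_jx_j$. The coordinate at $e_r$ gives $x\equiv0\pmod n$. For $j<r$, the coordinate at $e_j$ gives $x-x_j\equiv0\pmod{n_j}$, and so $x_j=0$. Then $x_r=x\equiv 0\pmod n$, whence $x_r=0$. This proves the claim.

Let $-f_0$ be the sum of $S$, so that $U=f_0S$ is an atom. Since $r\ge3$, each of $f_1,\dots,f_r$ has at least two non-zero coordinates with respect to $e_1,\dots,e_r$. So none of them lies in $E$.

If $f_0\notin E$, we apply Lemma \ref{lem_cover} with $T$ empty and discard the non-negative summand $\kk(A_{f_0})$. If $f_0\in E$, we apply it with $T=f_0$; this is possible as $f_0$ divides $A_e$, and we have $\kk(T)\le1/2$. In both cases
\[
\tame(G)\ge\frac12+\sum_{j=1}^r(n_j-1)\kk(A_{f_j}),
\]
and \eqref{eq_Ae} yields the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}.2]
By \eqref{eq_transfer} it suffices to bound $\tame(G)$. We have $\kk^*(C_{n_j})\le\kk^*(C_n)<\omega(n)$ for each $j$. Hence there is nothing to prove for $r=1$, and for $r\ge3$ the claim follows from Proposition \ref{prop_lower}.2.

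For $r=2$ we have $\dd^*(G)\le2n$ and
\[
\kk^*(G)-\omega(n)\le\kk^*(C_{n_1})\le\kk^*(G)/2.
\]
So the asserted bound is at most $n\,\kk^*(G)$, and Proposition \ref{prop_lower}.1 applies.
\end{proof}

\section{Some asymptotic consequences}
\label{sec_asymp}

In this section $H$ is a Krull monoid with class group $G$ in which every class contains a prime divisor. We start with $p$-groups.

\begin{corollary}
\label{cor_p}
If $G$ is a $p$-group, then
\[
-\frac32\,\Dav(G)\le\tame(H)-\kk(G)\Dav(G)\le1+\Dav(G)\bigl(1+\log(n/2)\bigr).
\]
In particular, along every sequence of $p$-groups with $r/\log n\to\infty$, where $p$ may vary,
\[
\tame(H)\sim\Bigl(\sum_{j=1}^r(n_j-1)\Bigr)\Bigl(\sum_{j=1}^r\Bigl(1-\frac1{n_j}\Bigr)\Bigr).
\]
\end{corollary}
\begin{proof}
The upper bound is Theorem \ref{thm_main}.1. By \eqref{eq_pgroups} and Theorem \ref{thm_main}.2,
\[
\tame(H)\ge(\Dav(G)-1)(\kk(G)-1)\ge\kk(G)\Dav(G)-\Dav(G)-\kk(G).
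\]
A zero-sum free sequence has fewer than $\Dav(G)$ terms, each of order at least $2$. So $\kk(G)\le\Dav(G)/2$, which gives the lower bound. The last assertion follows from \eqref{eq_pgroups} and $\kk(G)\ge r/2$.
\end{proof}

For instance, $\tame(C_3^r)=\frac43r^2+O(r)$ and $\tame(C_4^r)=\frac94r^2+O(r)$, whereas the upper bound in \eqref{eq_old} has the leading terms $2r^2$ and $\frac92r^2$.

We continue with a bound valid for all groups.

\begin{corollary}
\label{cor_all}
We have $\tame(H)\le\Dav(G)(1+2\log|G|)$. In particular,
\[
\tame(H)\le\Dav(G)\bigl(1+2r\log\Dav(G)\bigr).
\]
\end{corollary}
\begin{proof}
We combine Theorem \ref{thm_main}.1 with Lemma \ref{lem_cross}, using $n\le|G|$ and $1\le\Dav(G)\log2$. For the second bound note that $|G|\le n^r\le\Dav(G)^r$.
\end{proof}

The logarithm cannot be omitted, even in rank one. Let $n$ be the product of the first $\omega\ge2$ primes. Then $\Dav(C_n)=n$, and Proposition \ref{prop_lower}.1 gives $\tame(C_n)\ge n\omega/2$, where $\omega\sim\log n/\log\log n$. So for these groups Corollary \ref{cor_all} is sharp up to a factor of order $\log\log n$.

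We end by determining when the upper bound in \eqref{eq_old} has the correct order of magnitude.

\begin{corollary}
Along a sequence of groups with $|G|\to\infty$, the ratio $\tame(H)/\Dav(G)^2$ is bounded away from $0$ if and only if $\Dav(G)/r$ is bounded.
\end{corollary}
\begin{proof}
Suppose that $\Dav(G)\le Cr$. Since $\Dav(G)\to\infty$, we eventually have $r\ge3$. Each of the cross numbers in \eqref{eq_Ae} is at least $(r-1)/2$. So Proposition \ref{prop_lower}.2 and \eqref{eq_transfer} give
\[
\tame(H)\ge \frac{r(r-1)}2\ge\frac{r^2}{3}\ge\frac{\Dav(G)^2}{3C^2}.
\]

Conversely, suppose that $\tame(H)\ge c\Dav(G)^2$ with $c>0$. Let $\nu\ge2$ be the arithmetic mean of $n_1,\dots,n_r$. Then $\log|G|\le r\log\nu$ and $\Dav(G)\ge r(\nu-1)$. By Corollary \ref{cor_all},
\[
c\,r(\nu-1)\le c\,\Dav(G)\le1+2r\log\nu.
\]
Comparing the outer terms shows that $\nu$ is bounded in terms of $c$. The second inequality then shows that $\Dav(G)/r$ is bounded.
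\end{proof}

\end{document}
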